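\documentclass[12pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=1.2in]{geometry}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Question}[Theorem]{Question}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\ii}{{\mathrm i}}
\newcommand{\etop}{e_{\mathrm{top}}}
\newcommand{\eorb}{e_{\mathrm{orb}}}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Spec}{Spec}

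\begin{document}

\title[Fano varieties with a given Hilbert function]{On boundedness of Fano varieties\\ with a given Hilbert function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the anticanonical Hilbert function does not bound klt Fano varieties, even up to deformation. For every $n\ge 2$, the moduli stack of klt Fano varieties with the Hilbert function of $\PP^n$ has infinitely many irreducible components. For $n=2$ it has infinitely many connected components, and this remains true when semi-log canonical surfaces are allowed.

In the positive direction, we prove Matsusaka's big theorem for polarized orbifold surfaces whose topological Euler characteristic is bounded above.
\end{abstract}

\maketitle

\section*{Introduction}

Matsusaka's big theorem \cite{Mat72} says that smooth polarized varieties with a given Hilbert polynomial form a bounded family. Koll\'ar proved the same for normal surfaces with an ample Cartier divisor \cite{Kol85}. The polarizations that occur in birational geometry are usually only $\QQ$-Cartier. Varieties with such a polarization $L$ still have a moduli stack, which is locally of finite type, and the Hilbert function $\chi(X,\cO_X(mL))$ is locally constant on it \cite{AH11}. The problem is to decide how large the part with a given Hilbert function can be.

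For semi-log canonical varieties with $L=K_X$ it is of finite type (see \cite{Ale94} and \cite{HMX18}). For klt Fano varieties with $L=-K_X$, boundedness holds if one also assumes that the singularities are $\epsilon$-lc \cite{Bir21} or that $X$ is K-semistable \cite{Jia20}. Some assumption is needed, since all the planes $\PP(x^2,y^2,z^2)$ with $x^2+y^2+z^2=3xyz$ have the Hilbert function of $\PP^2$. However, these surfaces are degenerations of $\PP^2$ \cite{HP10}, so they lie on a single irreducible component. This leaves the following form of the boundedness problem. To our knowledge it has been open even for toric surfaces.

\begin{Question}\label{q-main}
Do klt Fano varieties with a given anticanonical Hilbert function form finitely many irreducible families? Do they at least fall into finitely many $\QQ$-Gorenstein deformation classes?
\end{Question}

We answer both parts in the negative (see Theorems \ref{surfaces} and \ref{higher}). Let $a_0=1$, $a_1=6$ and $a_{i+1}=8a_i-a_{i-1}$, and set $h_i=a_ia_{i+1}-1$. Thus $h_0=5$, $h_1=281$, $h_2=17389$, and so on.

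\begin{Theorem}\label{t-main}
For every $n\ge 2$ there are toric Fano $n$-folds $Y_1,Y_2,\dots$ such that
\[h^0(Y_i,\cO_{Y_i}(-mK_{Y_i}))=h^0(\PP^n,\cO_{\PP^n}(-mK_{\PP^n}))\qquad\text{for all }m\ge 0,\]
and every small $\QQ$-Gorenstein deformation of $Y_i$ has Gorenstein index at least $h_i/(n+1)$. If $n=2$, then no two of the $Y_i$ are connected by a chain of $\QQ$-Gorenstein families of semi-log canonical surfaces.
\end{Theorem}

This has consequences for the moduli of boundary polarized Calabi--Yau pairs \cite{ABB23}. These are projective slc pairs $(X,B)$ such that $K_X+B\sim_{\QQ}0$ and $B$ is ample. Two of them are S-equivalent if they have a common degeneration by test configurations. In dimension two, Blum and Liu \cite[Theorem 1.1]{BL24} constructed a projective moduli space for the S-equivalence classes in the closure of any family of finite type. Part (2) below shows that such a closure cannot be replaced by the locus of all pairs with given numerical invariants.

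\begin{Corollary}\label{c-main}
\leavevmode
\begin{enumerate}
\item For $n\ge 2$, the stack of klt Fano varieties with the anticanonical Hilbert function of $\PP^n$ has infinitely many irreducible components. For $n=2$ it has infinitely many connected components.
\item Consider boundary polarized Calabi--Yau pairs $(X,B)$ such that $B$ is reduced, $K_X+B\sim 0$, and $X$ has the anticanonical Hilbert function of $\PP^2$. No family over a base of finite type contains a representative of each of their S-equivalence classes.
\item There are infinitely many mutation classes of Fano polygons whose dual polygons have Ehrhart function $\binom{3m+2}{2}$.
\end{enumerate}
\end{Corollary}

\begin{proof}
If there were finitely many irreducible components, the Gorenstein index would be bounded on a dense open substack. Every $Y_i$ has arbitrarily small deformations in this substack, which contradicts the theorem for large $i$. The assertion about connected components is contained in the last sentence of the theorem.

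For (2), equip the surface $Y_i$ with its toric boundary. S-equivalent pairs have deformation equivalent underlying surfaces, and a family over a base of finite type meets only finitely many deformation classes. Finally, (3) holds because mutation equivalent polygons define deformation equivalent surfaces \cite{ACC16}.
\end{proof}

By contrast, Kasprzyk, Nill and Prince \cite{KNP17} proved that there are finitely many mutation classes with a given singularity content, an invariant which records the $\QQ$-Gorenstein rigid parts of the singularities. The work closest to ours is that of Wormleighton \cite{Wor18} and Kasprzyk--Wormleighton \cite{KW18}. They observed that the Riemann--Roch contributions of rigid singularities can cancel, and they studied the baskets compatible with a given Hilbert series. The new point here is global: cancelling pairs of unbounded index do occur on del Pezzo surfaces with one fixed Hilbert function.

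\medskip
\noindent\textbf{The first member of the series.}
For $h_0=5$ our construction gives the toric surface with rays
\[(1,0),\quad(-32,5),\quad(-36,5),\quad(0,-1).\]
Its singularities are a point $\frac15(1,2)$, a point of order $20$ and index $5$, and a $\QQ$-Gorenstein smoothable point of order $36$. The first two are $\QQ$-Gorenstein rigid. Nevertheless, the anti-plurigenera are $1,10,28,55,91,\dots$, as for $\PP^2$.

\medskip

Our second result shows that this kind of cancellation cannot cause unboundedness for surfaces whose polarization detects the whole local class group. By a \emph{polarized orbifold surface} we mean a normal projective surface $X$ with cyclic quotient singularities, together with an ample Weil divisor $L$ generating the analytic local class group at every point. These are the two-dimensional polarized orbifolds of \cite{RT11} with isolated orbifold points. The following theorem is proved in Section \ref{s-orbifolds}.

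\begin{Theorem}\label{t-orbifolds}
Given a function $P:\ZZ_{\ge0}\to\ZZ$ and an integer $e$, there is an integer $m_0>0$ with the following property. If $(X,L)$ is a polarized orbifold surface with Hilbert function $P$ and $\etop(X)\le e$, then $m_0L$ is a very ample Cartier divisor.
\end{Theorem}

The surfaces in Theorem \ref{t-main} have $\etop=4$, so the assumption on the local class groups cannot be dropped, even if one asks only for boundedness up to deformation. We do not know the answers to the following.

\begin{Question}
Is the bound on $\etop(X)$ needed in Theorem \ref{t-orbifolds}? Does the stack in Corollary \ref{c-main}(1) have infinitely many connected components for $n\ge 3$?
\end{Question}

\subsection*{Notation.}
We work over $\CC$. A Fano variety is a projective klt variety $X$ with $-K_X$ ample, and a del Pezzo surface is a Fano variety of dimension two. The Hilbert function of a Weil divisor $L$ is $m\mapsto\chi(X,\cO_X(mL))$ for $m\ge 0$. If $X$ is Fano and $L=-K_X$, it equals $h^0(X,\cO_X(mL))$ by Kawamata--Viehweg vanishing. The \emph{index} of a point $x\in X$ is the Cartier index of $K_X$ at $x$. Germs are analytic, and $\etop$ denotes the topological Euler characteristic.

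\section{Preliminaries}

\subsection{Toric varieties}\label{ss-toric}

We use the following standard facts (see \cite{CLS11}). Let $v_j\in\ZZ^n$ be finitely many distinct primitive vectors and let $c_j$ be integers. Assume that
\[\Pi=\{u\in\RR^n:\langle v_j,u\rangle\ge-c_j\text{ for all }j\}\]
is an $n$-dimensional polytope and that each inequality defines a facet. Let $X$ be the toric variety of the normal fan of $\Pi$, and let $D_j$ be its invariant prime divisors. Then $H=\sum c_jD_j$ is $\QQ$-Cartier and ample, and
\[h^0(X,\cO_X(mH))=\#(m\Pi\cap\ZZ^n)\qquad\text{for }m\ge 0.\]
The divisor $mH$ is Cartier at the fixed point corresponding to a vertex $p$ if and only if $mp\in\ZZ^n$. We have $-K_X=\sum D_j$, and $X$ is klt whenever $K_X$ is $\QQ$-Cartier. In particular, $X$ is Fano if all $c_j=1$. In this case lattice points can be counted along the boundary (cf.\ \cite{FK08}).

\begin{Lemma}\label{boundary-count}
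If all $c_j=1$, then
\[h^0(X,\cO_X(-mK_X))=1+\sum_{l=1}^m\#\left(\partial\Pi\cap\tfrac1l\ZZ^n\right).\]
\end{Lemma}

\begin{proof}
The function $\varphi(u)=\max_j(-\langle v_j,u\rangle)$ takes positive integer values on $\ZZ^n\setminus\{0\}$. For $l>0$ we have $l\Pi=\{\varphi\le l\}$ and $l\,\partial\Pi=\{\varphi=l\}$. Now sort the lattice points of $m\Pi$ by the value of $\varphi$.
\end{proof}

\subsection{$\QQ$-Gorenstein families}\label{ss-families}

A \emph{$\QQ$-Gorenstein family} is a flat projective morphism $\cX\to T$ with slc fibers such that all the sheaves $\omega_{\cX/T}^{[m]}$ are flat over $T$ and commute with base change. Over a smooth curve, the condition on these sheaves is equivalent to $K_{\cX}$ being $\QQ$-Cartier (see \cite[Chapter 2]{Kol23}). Two slc surfaces are \emph{deformation equivalent} if they are connected by a chain of such families over connected bases of finite type. By pulling back the families, one may assume that the bases are smooth connected curves.

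Let $x$ be a point of index $\iota$ on an slc surface $X$. Its index one cover is a Gorenstein slc germ $(Y,y)$ with an action of $\mu_\iota$ which is free outside $y$ and has quotient $(X,x)$. We need the following part of the classification of slc surface singularities.

\begin{Theorem}[{\cite[Theorems 4.21--4.24]{KSB88}}]\label{classification}
An slc surface singularity which is not semi-log terminal has index $1$, $2$, $3$, $4$ or $6$. The index one cover of a semi-log terminal surface singularity is a smooth point, a Du Val point, a normal crossing point or a pinch point.
\end{Theorem}

In particular, if $\iota\ge 7$ then $(Y,y)$ has embedding dimension at most $3$.

Index one covers extend to families (see \cite[Section 3]{Hac04}). Suppose that $X=X_0$ is a fiber of a $\QQ$-Gorenstein family $\cX\to T$. Near $x$ the sheaf $\omega^{[\iota]}_{\cX/T}$ is free, and a generator defines a $\mu_\iota$-cover
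\[\cY=\Spec_{\cX}\bigoplus_{m=0}^{\iota-1}\omega^{[m]}_{\cX/T}.\]
It is flat over $T$, and its central fiber is $Y$. If $y'\in Y_t$ lies over a point $x'\in X_t$ of index $\iota'$, then $\iota'$ divides $\iota$, the stabilizer of $y'$ is $\mu_{\iota'}$, and $(Y_t,y')$ is the index one cover of $(X_t,x')$.

\subsection{Riemann--Roch theorem on orbifold surfaces}\label{ss-RR}

Let $(X,L)$ be a polarized orbifold surface. Each singular point $x$ can be written as $\frac1{h_x}(\alpha_x,\beta_x)$, with integers $\alpha_x,\beta_x$ coprime to $h_x$, in such a way that $\cO_X(mL)$ is the sheaf of functions on $\CC^2$ of weight $m$ modulo $h_x$. Set
\[\eorb(X)=\etop(X)-\sum_{x\in\Sing X}\Big(1-\frac1{h_x}\Big).\]

\begin{Theorem}[\cite{Kaw79}]\label{RR}
For every integer $m$ we have
\[\chi(X,\cO_X(mL))=\frac{mL\cdot(mL-K_X)}2+\frac{K_X^2+\eorb(X)}{12}+\sum_{\zeta\ne1}A(\zeta)\,\zeta^{-m},\]
where $\zeta$ runs over roots of unity and
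\[A(\zeta)=\sum_{x\in\Sing X:\ \zeta^{h_x}=1}\ \frac1{h_x(1-\zeta^{\alpha_x})(1-\zeta^{\beta_x})}.\]
\end{Theorem}

We also use the case of Cartier polarizations.

\begin{Theorem}[{\cite[Theorem 2.1.2]{Kol85}}]\label{Kollar}
If $H$ is an ample Cartier divisor on a normal projective surface, then $mH$ is very ample for some $m>0$ depending only on the Hilbert polynomial of $H$.
\end{Theorem}

\section{Persistent singular points}\label{s-persistent}

The Gorenstein index is not constant in families. In this section we isolate the points of large index which can be neither removed nor created by a deformation. The use of Theorem \ref{classification} to follow the index in a family also appears in \cite{BL24}.

Fix an integer $r\ge 7$. Let $x$ be a point of an slc surface whose index is divisible by $r$, and let $(Y,y)$ be its index one cover. By Theorem \ref{classification} there is a $\mu_r$-equivariant isomorphism
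\[(Y,y)\simeq(\{f=0\},0)\subset(V,0),\]
where $V$ is a three-dimensional representation of $\mu_r$ and $f$ is semi-invariant. Set
\[\delta_r(x)=\begin{cases}\dim V^{\mu_r}-1&\text{if $f$ is $\mu_r$-invariant},\\ \dim V^{\mu_r}&\text{otherwise}.\end{cases}\]
This is the expected dimension of the fixed locus of $\mu_r$ on $Y$.

The number $\delta_r(x)$ does not depend on the embedding. Indeed, if $Y$ is singular, then the embedding is minimal, so it is unique up to an equivariant change of coordinates. If $Y$ is smooth, then $T_yY$ is the kernel of the nonzero linear part of $f$. Hence $\delta_r(x)=\dim(T_yY)^{\mu_r}$, and this is $0$ because $y$ is an isolated fixed point.

\begin{Definition}
A point $x$ of an slc surface is \emph{$r$-persistent} if its index is divisible by $r$ and $\delta_r(x)=0$.
\end{Definition}

As we have just seen, a point of index $r$ with smooth index one cover is $r$-persistent. On the other hand, the $\QQ$-Gorenstein smoothable point $\frac1{r^2}(1,r-1)$ has index one cover $z_1z_2=z_3^r$ with weights $(1,-1,1)$, so it has $\delta_r=-1$.

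\begin{Proposition}\label{invariance}
Let $X$ and $X'$ be deformation equivalent projective slc surfaces and let $r\ge 7$. If $X$ has an $r$-persistent point, then so does $X'$.
\end{Proposition}

\begin{proof}
Let $\cX\to T$ be a $\QQ$-Gorenstein family over a smooth connected curve and let $0\in T$. It suffices to show that, for $t$ close to $0$, the fiber $X_t$ has an $r$-persistent point if and only if $X_0$ does.

Only finitely many points of $X_0$ have index divisible by $r$. Choose a small neighborhood in $\cX$ of each of them. By properness and \S\ref{ss-families}, for $t$ close to $0$ all points of $X_t$ of index divisible by $r$ lie in these neighborhoods. So we may work near one such point $x\in X_0$.

Let $\cY$ be the cover from \S\ref{ss-families}, and write $Y_0=\{f=0\}\subset V$ as above. Lifting the coordinates equivariantly, we embed $\cY$ in $V\times T$. By flatness its ideal is generated by a lift $F$ of $f$, which we can take to be semi-invariant with the same character as $f$.

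The points of $X_t$ near $x$ of index divisible by $r$ are exactly the images of the $\mu_r$-fixed points $y'\in Y_t$. The index one cover of such an image $x'$ is the germ of $\{F(\,\cdot\,,t)=0\}$ at $y'$. Since translation by $y'$ is $\mu_r$-equivariant, we get $\delta_r(x')=\delta_r(x)$. Thus, if $X_t$ has an $r$-persistent point near $x$, then $x$ is $r$-persistent.

Conversely, assume that $\delta_r(x)=0$. We must show that $\mu_r$ has a fixed point on $Y_t$ for every $t$ close to $0$. If $F$ is not invariant, then it vanishes on $\{0\}\times T$, and the origin is such a point. If $F$ is invariant, then $V^{\mu_r}$ is a line. The restriction of $f$ to this line has an isolated zero at the origin, because $\mu_r$ acts freely on $Y_0\setminus\{0\}$. By Rouch\'e's theorem, the restriction of $F(\,\cdot\,,t)$ to the line also has a zero near the origin. This zero is the required fixed point.
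\end{proof}

\section{Del Pezzo surfaces with a given Hilbert function}\label{s-surfaces}

\subsection{The polygons}

Fix $i\ge 0$ and write $a=a_i$, $b=a_{i+1}$ and $h=h_i=ab-1$. The substitution $(a,b)\mapsto(b,8b-a)$ preserves the form $a^2-8ab+b^2$. Starting from $(1,6)$, we obtain by induction
\[a^2+b^2=8ab-11,\qquad\gcd(a,b)=1,\qquad b\ge 6a.\]
It follows that $a^2+1<h$ and
\begin{equation}\label{identities}
\begin{gathered}
b^2+2=8h-(a^2+1),\qquad (a+b)^2+1=10h,\\
(a^2+1)(b^2+1)=h(h+10)-1.
\end{gathered}
\end{equation}
In particular, $h$ is coprime to each of $b$, $a^2+1$, $b^2+1$ and $b^2+2$. It is also coprime to $3$, since $-1$ is not a square modulo $3$.

Fix an integer $d$ with $2\le d\le 9$ and set $k=9-d$. The vectors
\[v_1=(k,-1),\quad v_2=(0,-1),\quad v_3=(-b^2,h),\quad v_4=(h-b^2-1,h),\quad v_5=(1,0)\]
are primitive. Let $Q=\{u\in\RR^2:\langle v_j,u\rangle\ge-1\text{ for all }j\}$. In coordinates $(s,t)$, it is given by
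\[s\ge-1,\qquad\frac{\max\{b^2s,\,(b^2+1-h)s\}-1}{h}\ \le\ t\ \le\ 1+\min\{0,ks\}.\]
Both bounds for $t$ are linear on each side of $s=0$, and they meet at $s=a/b$. At $s=-1$ the lower bound equals $(a^2+1)/h-7$ by \eqref{identities}, and this is less than $1-k$. Hence $Q$ is a polygon with consecutive vertices
\begin{gather*}
p_1=(-1,1-k),\qquad p_2=(0,1),\qquad p_3=\Big(\frac ab,1\Big),\\
p_4=\Big(0,-\frac1h\Big),\qquad p_5=\Big(-1,\frac{a^2+1}h-7\Big).
\end{gather*}
The side starting at $p_j$ has inner normal $v_j$. If $k=0$, then $v_1=v_2$ and the first two sides merge. In this case we keep $p_2$ as a marked point of the boundary.

Let $X_{i,d}$ be the toric del Pezzo surface associated with $Q$ as in \S\ref{ss-toric}.

\subsection{The Hilbert function}

We count lattice points by cutting and reassembling, a method familiar from the study of period collapse (see \cite{HM08}). Here it is enough to cut the boundary.

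\begin{Proposition}\label{hilbert}
For all $m\ge 0$ we have
\[h^0(X_{i,d},\cO(-mK_{X_{i,d}}))=1+\frac{d\,m(m+1)}2.\]
\end{Proposition}

\begin{proof}
By Lemma \ref{boundary-count} it suffices to show that $\partial Q$ contains exactly $dl$ points of $\frac1l\ZZ^2$ for every $l\ge 1$. We parametrize the five segments of $\partial Q$ as follows.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c}
\text{segment}&\text{parametrization}&\text{range of }\tau\\ \hline
p_1\to p_2&(0,1)+\tau\,(1,k)&[-1,\,0]\\
p_2\to p_3&(0,1)+\tau\,(1,0)&\big[0,\,\frac ab\big]\\
p_3\to p_4&(a^2,\,ab+1)-\tau\,(h,\,b^2)&\big[\frac ab,\,\frac{a^2}h\big]\\
p_5\to p_4&(-a^2-1,\,a^2-h-9)+\tau\,(h,\,b^2+1-h)&\big[\frac{a^2}h,\,\frac{a^2+1}h\big]\\
p_5\to p_1&(-1,-7)+\tau\,(0,1)&\big[\frac{a^2+1}h,\,8-k\big]
\end{array}
\]
The third row follows from $h=ab-1$. In the fourth row, the last identity in \eqref{identities} says that the base point lies on the line $ht=(b^2+1-h)s-1$. The direction vector is parallel to this line, and $s$ runs from $-1$ to $0$. The other rows are immediate.

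In every row the base point is integral and the direction vector is primitive. So a point of a segment belongs to $\frac1l\ZZ^2$ if and only if its parameter belongs to $\frac1l\ZZ$. Count these points on each segment, giving the endpoints weight $\frac12$. The sum of the five counts is $\#(\partial Q\cap\frac1l\ZZ^2)$.

On the other hand, the five ranges tile the interval $[-1,8-k]$, which has integral endpoints and length $d$. So the same sum is the number of points of $\frac1l\ZZ$ in this interval, again with the endpoints weighted by $\frac12$. This number is $dl$.
\end{proof}

\subsection{Deformation classes}

\begin{Theorem}\label{surfaces}
Fix $2\le d\le 9$. The toric del Pezzo surfaces $X_{i,d}$, $i\ge 1$, have the anticanonical Hilbert function of a smooth del Pezzo surface of degree $d$. Every slc surface deformation equivalent to $X_{i,d}$ has a point of index divisible by $h_i$. In particular, no two of the surfaces $X_{i,d}$ are deformation equivalent, and none of them is deformation equivalent to a smooth surface.
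\end{Theorem}

\begin{proof}
The first assertion is Proposition \ref{hilbert}. By \S\ref{ss-toric}, the index of a torus fixed point is the denominator of the corresponding vertex. So the only indices larger than $1$ are $b$, at $p_3$, and $h$, at $p_4$ and $p_5$.

The cone corresponding to $p_5$ is spanned by $v_4$ and $v_5$, and $|\det(v_4,v_5)|=h$. Thus this point is a cyclic quotient singularity whose order and index both equal $h$, and its index one cover is smooth. Since $h\ge 281$, the point is $h$-persistent. The second assertion now follows from Proposition \ref{invariance}.

If $j<i$, then all points of $X_{j,d}$ have index at most $\max\{a_{j+1},h_j\}<h_i$. So $X_{j,d}$ is not deformation equivalent to $X_{i,d}$.
\end{proof}

Taking $Y_i=X_{i,9}$ proves Theorem \ref{t-main} for $n=2$.

\begin{Remark}
The singularities at $p_4$ and $p_5$ form a cancelling pair in the sense of \cite{KW18}. In the table above, this corresponds to the fourth segment being traversed backwards. The Hilbert function sees only the five intervals, and not the way in which their endpoints are glued. At $p_3$ the endpoints are glued in the expected order, and the singularity there, of order $b^2$ and index $b$, is $\QQ$-Gorenstein smoothable.
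\end{Remark}

\section{Fano varieties with the Hilbert function of $\PP^n$}\label{s-higher}

For $n\ge 3$ we take a weighted cone over $X_{i,3}$. The resulting variety even carries a Weil divisor with the Hilbert function of a hyperplane.

\begin{Theorem}\label{higher}
For all $n\ge 3$ and $i\ge 1$ there are a toric Fano $n$-fold $Y_i$ and a Weil divisor $H$ on $Y_i$ such that
\[-K_{Y_i}\sim(n+1)H\qquad\text{and}\qquad h^0(Y_i,\cO_{Y_i}(mH))=\binom{m+n}{n}\quad\text{for all }m\ge 0.\]
Moreover, $Y_i$ has an isolated quotient singularity of index $h_i/\gcd(h_i,n+1)$, and this singularity is present on every small flat deformation of $Y_i$.
\end{Theorem}

\begin{proof}
We keep the notation of Section \ref{s-surfaces}, with $d=3$. Let $w=(3,1,\dots,1)\in\ZZ^{n-2}$ and
\[\Pi=\{(u,z)\in\RR^2\times\RR_{\ge0}^{n-2}:\langle v_j,u\rangle-\langle w,z\rangle\ge-1\text{ for }1\le j\le 5\}.\]
The slice of $\Pi$ over $z\in\RR^{n-2}_{\ge 0}$ is $(1-\langle w,z\rangle)Q$ if $\langle w,z\rangle\le 1$, and it is empty otherwise. So $\Pi$ is an iterated pyramid over $Q$, and each of its defining inequalities gives a facet. The primitive inner normals are $(v_j,-w)$ and $(0,e_l)$, where $e_1,\dots,e_{n-2}$ is the standard basis. Let $Y_i$ be the associated toric variety, and let $D_j$ and $E_l$ be the corresponding divisors.

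By \S\ref{ss-toric}, the divisor $H=\sum D_j$ is $\QQ$-Cartier and ample. The character corresponding to the $l$-th coordinate vector of $\ZZ^{n-2}$ has divisor $E_l-w_lH$. Therefore
\[-K_{Y_i}=H+\sum_lE_l\sim\Big(1+\sum_lw_l\Big)H=(n+1)H,\]
and $Y_i$ is Fano.

By Proposition \ref{hilbert}, the anticanonical Hilbert series of $X_{i,3}$ is $(1+T+T^2)/(1-T)^3$. Counting the lattice points of $m\Pi$ slice by slice, we get
\[\sum_{m\ge0}h^0(Y_i,\cO_{Y_i}(mH))\,T^m=\frac{1+T+T^2}{(1-T)^3}\cdot\frac1{(1-T^3)(1-T)^{n-3}}=\frac1{(1-T)^{n+1}}.\]

It remains to examine the vertex $(p_5,0)$. Its cone is spanned by $(v_4,-w)$, $(v_5,-w)$ and the vectors $(0,e_l)$. The quotient of $\ZZ^n$ by the sublattice they generate is $\ZZ^2/\langle v_4,v_5\rangle$. This group is cyclic of order $h$, and it is generated by
\[(0,1)=\frac1h\,v_4+\frac{b^2+1-h}h\,v_5.\]
Expressing $(0,1,0,\dots,0)$ in terms of the generators of the cone, we find that the singularity is of type
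\[\frac1h\big(1,\ b^2+1,\ (b^2+2)w_1,\ \dots,\ (b^2+2)w_{n-2}\big).\]
All these weights are coprime to $h$, as noted after \eqref{identities}, so the singularity is isolated. Their sum is $(n+1)(b^2+2)$, so the index is $h/\gcd(h,n+1)$. By Schlessinger's theorem \cite{Sch71}, an isolated quotient singularity of dimension at least $3$ has only trivial deformations. This gives the last assertion.
\end{proof}

The proof of Theorem \ref{t-main} is now complete.

\section{Boundedness of polarized orbifold surfaces}\label{s-orbifolds}

We first bound the number of singular points and then their orders, in both cases by the Riemann--Roch formula. This two-step technique is used for foliated surfaces in \cite[Propositions 3.3 and 4.1]{HL21}, where the relevant local contributions all have the same sign. Here the terms of $A(\zeta)$ are complex numbers with no common sign, and the second step requires the following proposition.

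\begin{Proposition}\label{no-cancellation}
For all positive integers $N$ and $s$ there is a constant $C(N,s)$ with the following property. Consider at most $N$ quadruples $(c_j,h_j,\alpha_j,\beta_j)$, where $c_j>0$ is real, $h_j\ge 2$ is an integer, and $\alpha_j,\beta_j$ are integers coprime to $h_j$. Assume that
\begin{equation}\label{vanishing}
\sum_{j:\ \zeta^{h_j}=1}\frac{c_j}{(1-\zeta^{\alpha_j})(1-\zeta^{\beta_j})}=0
\end{equation}
for every root of unity $\zeta$ of order greater than $s$. Then $h_j\le C(N,s)$ for all $j$.
\end{Proposition}

In this section the $h_j$ are arbitrary, and unrelated to the sequence used above. We need two lemmas. The first excludes an identical relation, and the second allows us to deduce an identical relation from finitely many numerical ones.

\begin{Lemma}\label{not-identically}
Let $J$ be a nonempty finite set. For $j\in J$, let $c_j>0$ and $\theta_j,\phi_j\in\RR\setminus\{0\}$. Then the meromorphic function
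\[F(t)=\sum_{j\in J}\frac{c_j}{(1-e^{\ii\theta_jt})(1-e^{\ii\phi_jt})}\]
is not identically zero.
\end{Lemma}

\begin{proof}
Put $t=\ii y$ with $y$ real. As $y\to+\infty$, the value $F(\ii y)$ tends to the sum of those $c_j$ for which $\theta_j,\phi_j>0$. As $y\to-\infty$, it tends to the sum of those $c_j$ for which $\theta_j,\phi_j<0$. So if $F=0$, then $\theta_j\phi_j<0$ for all $j$. But then every term of $F(\ii y)$ is negative for $y\ne 0$, a contradiction.
\end{proof}

\begin{Lemma}\label{zeros}
Let $M,K\ge 1$ be integers, and let $G(t)=\sum_\lambda g_\lambda e^{\ii\lambda t}$ be a sum with complex coefficients over at most $M$ distinct real numbers $\lambda$ satisfying $|\lambda|<\pi/(2MK)$. If $G$ vanishes at $M$ distinct integers in $[1,K]$, then $G=0$.
\end{Lemma}

\begin{proof}
Let $z_1,\dots,z_\nu$ be the numbers $e^{\ii\lambda}$, which are distinct. Choose zeros $k_1,\dots,k_\nu$ of $G$ among the given integers. It suffices to show that $\det(z_j^{k_l})\ne 0$.

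Up to sign, this determinant is the product of the Vandermonde determinant of the $z_j$ and a Schur polynomial in the $z_j$. The Schur polynomial is nonzero, has nonnegative coefficients, and has degree at most $MK$. Each of its monomials therefore has argument in $(-\pi/2,\pi/2)$ at $(z_1,\dots,z_\nu)$. So its value has positive real part.
\end{proof}

\begin{proof}[Proof of Proposition \ref{no-cancellation}]
Let $h$ be one of the $h_j$, and set
\[M=4^N,\qquad K=\big(M+\lfloor\log_2h\rfloor\big)^2,\qquad q=\big\lfloor(h-1)^{1/(2N)}\big\rfloor.\]
If $h$ exceeds a constant depending only on $N$ and $s$, then
\begin{equation}\label{large}
q>\max\{s,\,8NMK\}.
\end{equation}
We show that this inequality leads to a contradiction.

Since $q^{2N}<h$, the pigeonhole principle gives an integer $0<l<h$ such that all the numbers $l\alpha_j/h$ and $l\beta_j/h$ are at distance less than $1/q$ from $\ZZ$. Let $\zeta=e^{2\pi\ii l/h}\ne 1$. The set $J=\{j:\zeta^{h_j}=1\}$ is nonempty. For $j\in J$, write
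\[\zeta^{\alpha_j}=e^{\ii\theta_j},\qquad\zeta^{\beta_j}=e^{\ii\phi_j},\qquad|\theta_j|,|\phi_j|<\frac{2\pi}q.\]
These angles are nonzero, because $\alpha_j$ and $\beta_j$ are coprime to $h_j$. Since they are multiples of $2\pi$ divided by the order of $\zeta$, this order is greater than $q$, and hence greater than $s$.

Let $F$ be the function of Lemma \ref{not-identically} for these data. If $k$ is coprime to $h$, then $\zeta^k$ has the same order as $\zeta$, and \eqref{vanishing} for $\zeta^k$ says that $F(k)=0$. There are at least $M$ such integers $k$ in $[1,K]$. Indeed, the $\nu$-th prime is at most $\nu^2$ for $\nu\ge 2$, and at most $\lfloor\log_2h\rfloor$ primes divide $h$.

Now consider
\[G(t)=F(t)\prod_{j\in J}(1-e^{\ii\theta_jt})(1-e^{\ii\phi_jt}).\]
This is an exponential sum whose frequencies are sums of subcollections of the $\theta_j$ and $\phi_j$. There are at most $4^N=M$ frequencies. By \eqref{large}, their absolute values are less than $4\pi N/q<\pi/(2MK)$. So Lemma \ref{zeros} gives $G=0$, which contradicts Lemma \ref{not-identically}.
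\end{proof}

\begin{proof}[Proof of Theorem \ref{t-orbifolds}]
The functions $m\mapsto m^j\zeta^{-m}$ on $\ZZ_{\ge0}$, where $j\ge 0$ and $\zeta$ is a root of unity, are linearly independent. By Theorem \ref{RR}, the function $P$ therefore determines $L^2$, $K_X\cdot L$, the number $c=K_X^2+\eorb(X)$, and all the coefficients $A(\zeta)$. In particular, there is an integer $s$, depending only on $P$, such that $A(\zeta)=0$ whenever $\zeta$ has order greater than $s$.

The Hodge index theorem gives $K_X^2\le(K_X\cdot L)^2/L^2$. Hence
\[\frac12\,\#\Sing X\le\sum_{x\in\Sing X}\Big(1-\frac1{h_x}\Big)=\etop(X)-c+K_X^2\le e-c+\frac{(K_X\cdot L)^2}{L^2}.\]
So $X$ has at most $N$ singular points, where $N$ depends only on $P$ and $e$. Proposition \ref{no-cancellation}, applied with $c_x=1/h_x$, shows that $h_x\le C(N,s)$ for all $x$.

Let $m_1=\lceil C(N,s)\rceil!$. Then $m_1L$ is an ample Cartier divisor with Hilbert polynomial $m\mapsto P(m_1m)$, and the theorem follows from Theorem \ref{Kollar}.
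\end{proof}

\begin{Remark}
The bound on $\etop(X)$ was used only to bound the number of singular points, and one may assume such a bound instead. Proposition \ref{no-cancellation} is special to surfaces. In dimension three, the terms attached to $\frac1h(\alpha,\beta,\gamma)$ and $\frac1h(-\alpha,-\beta,-\gamma)$ cancel whenever $\alpha+\beta+\gamma\equiv 0\pmod h$.
\end{Remark}

\end{document}
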